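\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wtth}{\widetilde\theta}
\newcommand{\wtTh}{\widetilde\Theta}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The minimum principle for Lagrangian graphs in all branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum principle for Lagrangian graphs is known in the top two branches of the degenerate special Lagrangian equation. We extend it to every branch, for subsolutions that are convex in time and whose time derivative is H\"older continuous with exponent greater than $2k/(2k+1)$. Here $k$ is an integer determined by the phase. Neither hypothesis can be dropped in any inner branch, and for $k\ge3$ the threshold is optimal, except possibly at finitely many phases. The result holds for arbitrary subequations. We also show that a subequation obeys the minimum principle with no regularity hypothesis only if it is convex.
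\end{abstract}

\section{Introduction}

Minimizing a convex function over one of its variables produces a convex function of the others. Kiselman \cite{K} proved the analogue for plurisubharmonic functions that do not depend on the imaginary part of that variable. Darvas--Rubinstein found a version in Lagrangian geometry. It relates the subequation $\calF_c$ of the degenerate special Lagrangian equation (DSL) of Rubinstein--Solomon \cite{RS} to the special Lagrangian subequation $F_{c-\pi/2}$ of Harvey--Lawson \cite{HL}. Throughout, $I\subset\R$ is an open interval, $D\subset\R^n$ is open, and the \emph{marginal} of a function $u$ on $I\times D$ is
$$
v(x):=\inf_{t\in I}u(t,x).
$$

\begin{theorem}[{\cite[Theorem 3.1]{DR}, \cite[Corollary 2.3]{PR}}]\label{knownThm}
If $c\in[(n-1)\pi/2,(n+1)\pi/2)$ and $u\in\calF_c(I\times D)$, then $v\in F_{c-\pi/2}(D)$.
\end{theorem}

The top branch $c\ge n\pi/2$ is due to Darvas--Rubinstein. Ross--Witt Nystr\"om \cite{RW1} then proved a minimum principle for all convex subequations, from which Pidaparthy--Rubinstein deduced the second branch. For $c\le-(n-1)\pi/2$ the conclusion imposes no condition on Hessians. This leaves the \emph{inner} phases $|c|<(n-1)\pi/2$, for which $F_{c-\pi/2}$ is not convex and the mollification used in these proofs is unavailable. Ross--Witt Nystr\"om expected that convexity is inessential, and removed it for semiconcave subsolutions \cite[Theorem 2]{RW2}. To our knowledge this is the only earlier minimum principle for non-convex subequations.

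Our main result, Theorem \ref{mainThm}, covers all phases. Let $k$ be the least integer with $c>(n+1-2k)\pi/2$. We prove the minimum principle for every $u\in\calF_c(I\times D)$ that is convex in $t$ and whose time derivative $\dot u$ is locally H\"older with exponent
$$
\alpha>\frac{2k}{2k+1}.
$$
Geometrically, $\dot u$ is the Hamiltonian of the path of Lagrangian graphs. No differentiability of $u$ in $x$, or even continuity, is assumed. The same holds for every subequation, with some $k\le n$ (Theorem \ref{genThm}). For comparison, sup-convolution in $x$ turns a semiconcave subsolution into a $C^{1,1}$ one, so for one time variable \cite{RW2} corresponds to $\alpha=1$.

Theorem \ref{sharpThm} shows that these hypotheses are needed. For every inner phase, the principle fails for a Lipschitz \emph{solution} of the DSL that is convex in $t$, and it also fails for a smooth subsolution. Thus the range in Theorem \ref{knownThm} is exact. More generally, convexity of the subequation is necessary in \cite{RW1} (Proposition \ref{convexProp}). Finally, the threshold $2k/(2k+1)$ is optimal whenever $k\ge3$ and $c\not\equiv(n+1)\pi/2$ modulo $\pi$. We do not determine the optimal exponent for $k=2$ or at these finitely many phases, and we do not treat $\alpha=2k/(2k+1)$.

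Section \ref{secPrelim} collects what we need about the two subequations. The minimum principle is proved in Section \ref{secMain} and its sharpness in Section \ref{secSharp}. Section \ref{secFormula} derives a Legendre transform formula for solutions of the DSL.

\section{The special Lagrangian subequations in space and in space-time}\label{secPrelim}

\subsection{Subequations}

Let $\calP\subset\Sym(\R^n)$ be the set of nonnegative matrices. A \emph{subequation} is a nonempty closed proper subset $F\subset\Sym(\R^n)$ with $F+\calP\subset F$. Its dual is $\widetilde F=(-\Int F)^c$. A \emph{test function} for $u$ at $x$ is a $C^2$ function $\phi$ with $\phi\ge u$ near $x$ and $\phi(x)=u(x)$. An upper semicontinuous function lies in $F(D)$ if the Hessian of each test function at its contact point lies in $F$. It suffices to check quadratic test functions. The class $F(D)$ is stable under maxima, decreasing limits, uniform limits and the addition of smooth convex functions, and a finite function lies in $\calP(D)$ exactly when it is locally convex \cite{HL}.

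Write $\lambda_1\le\dots\le\lambda_n$ for the eigenvalues of a symmetric matrix, so that $\widetilde\calP=\{\lambda_n\ge0\}$. The \emph{index} of $F$ is the least $k$ such that $\lambda_k$ is bounded below on $F$. It exists, because $F$ omits some matrix $-M\,\Id$, and then $\lambda_n>-M$ on $F$.

For $A\in\Sym(\R^{n+1})$ we write
$$
A=\begin{pmatrix}a_{00}&\vec a_0\\ \vec a_0^{\,T}&A^+\end{pmatrix},
\qquad S(A):=A^+-\frac{\vec a_0^{\,T}\vec a_0}{a_{00}}\quad\text{if }a_{00}\ne0 .
$$
For a row vector $\xi$, let $A_\xi$ be the pullback of the quadratic form $A$ by $x\mapsto(\xi x,x)$. Completing the square gives
\begin{equation}\label{squareEq}
A_\xi=S(A)+a_{00}\,(\xi+\vec a_0/a_{00})^T(\xi+\vec a_0/a_{00}).
\end{equation}
The product subequation of Ross--Witt Nystr\"om \cite{RW1} is
$$
F^\#:=\{A:\ a_{00}\ge0,\ A_\xi\in F\text{ for all }\xi\}.
$$
By \eqref{squareEq}, a matrix with $a_{00}>0$ lies in $F^\#$ if and only if $S(A)\in F$. Test functions for a function convex in $t$ have $a_{00}\ge0$. So such a function lies in $F^\#(I\times D)$ if and only if $S(\nabla^2\psi)\in F$ for all quadratic test functions $\psi$ with $\psi_{tt}>0$.

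\subsection{The special Lagrangian subequation}

Put $\wtth(A)=\sum_i\tan^{-1}\lambda_i(A)$ and $F_a=\{\wtth\ge a\}$ for $|a|<n\pi/2$. On $F_a$ we have $k\tan^{-1}\lambda_k\ge a-(n-k)\pi/2$. Hence
\begin{equation}\label{indexEq}
F_a\text{ has index at most $k$ if }a>(n-2k)\pi/2 .
\end{equation}
If $a<(n-2)\pi/2$, then $F_a$ is not convex. Indeed, for a large fixed $M$ it contains $M\,\Id-L\,e_i\otimes e_i$ for all $i$ and $L$, while the average $(M-L/n)\Id$ leaves $F_a$ as $L\to\infty$.

\subsection{The degenerate special Lagrangian subequation}

The following definitions and facts are from \cite{RS}. Let $I_n=\diag(0,1,\dots,1)$. If $A=\diag(0,A^+)$, set $\wtTh(A)=\pi/2+\wtth(A^+)$. On all other matrices, $\wtTh(A)$ is the sum of the principal arguments of the eigenvalues of $I_n+\ii A$, and it is continuous there. For $|c|<(n+1)\pi/2$ the set $\calF_c=\{\wtTh\ge c\}$ is a subequation with dual $\calF_{-c}$. A continuous function $u$ \emph{solves the DSL} of phase $c$ if $u\in\calF_c(I\times D)$ and $-u\in\calF_{-c}(I\times D)$.

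The next lemma extends \cite[Proposition 2.2]{PR}, using the determinant identity of \cite[\S3]{DR}.

\begin{lemma}\label{angleLemma}
If $a_{00}\ne0$, then
\begin{equation}\label{angleEq}
\wtTh(A)=\tfrac\pi2\operatorname{sign}a_{00}+\wtth(S(A)).
\end{equation}
For $c\in(-(n-1)\pi/2,(n+1)\pi/2)$ we have $\calF_c\cap\{a_{00}\ge0\}=F_{c-\pi/2}^\#$. Moreover, $A_\xi\in F_{c-\pi/2}$ for all $A\in\calF_c$ and all $\xi$.
\end{lemma}

\begin{proof}
Since $\det(I_n+\ii A)=\ii\,a_{00}\det(\Id+\ii S(A))$, the two sides of \eqref{angleEq} agree modulo $2\pi$. They are continuous on each half-space $\pm a_{00}>0$ and equal on diagonal matrices, so they coincide.

Thus $\calF_c$ and $F^\#_{c-\pi/2}$ agree on $\{a_{00}>0\}$. Both are closed and stable under increasing $a_{00}$, so they agree on $\{a_{00}\ge0\}$. Finally, let $A\in\calF_c$ have $a_{00}<0$. Then $\wtth(S(A))\ge c+\pi/2$. By interlacing, the rank one perturbation \eqref{squareEq} changes $\wtth$ by at most $\pi$.
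\end{proof}

\section{The minimum principle}\label{secMain}

\begin{theorem}\label{mainThm}
Let $c\in(-(n-1)\pi/2,(n+1)\pi/2)$, and let $k$ be the least integer with $c>(n+1-2k)\pi/2$. Let $u\in\calF_c(I\times D)$ be finite, and convex and differentiable in $t$. If $\dot u\in C^{\alpha}_{\rm loc}(I\times D)$ for some $\alpha>2k/(2k+1)$, then $v\in F_{c-\pi/2}(D)$.
\end{theorem}

By Lemma \ref{angleLemma} and \eqref{indexEq}, this is a special case of the following result.

\begin{theorem}\label{genThm}
Let $F$ be a subequation of index at most $k\le n$. Let $u\in F^\#(I\times D)$ be finite, and convex and differentiable in $t$. If $\dot u\in C^{\alpha}_{\rm loc}(I\times D)$ for some $\alpha>2k/(2k+1)$, then $v\in F(D)$.
\end{theorem}

As usual, the value $-\infty$ is allowed for $v$. The proof studies all the marginals
$$
u^\star(\tau,x):=\inf_{t\in I}\,[u(t,x)-\tau t],\qquad\tau\in\R,
$$
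at once. If one of them is not a subsolution, then each nearby one has a large set of contact points. The H\"older condition forces these sets apart, and there is not enough room for them all.

We first transfer test functions between $u$ and $u^\star$. For a quadratic $\psi$, the infimum defining $\psi^\star$ is taken over all of $\R$.

\begin{lemma}\label{transferLemma}
Let $u$ be finite and upper semicontinuous. Suppose that $\dot u$ is continuous and that each $\dot u(\,\cdot\,,x):I\to\R$ is an increasing bijection, with inverse $t(\,\cdot\,,x)$. Let $\tau_0=\dot u(t_0,x_0)$. Then $\psi\mapsto\phi=\psi^\star$ is a bijection from the quadratic test functions for $u$ at $(t_0,x_0)$ with $\psi_{tt}>0$ onto those for $u^\star$ at $(\tau_0,x_0)$ with $\phi_{\tau\tau}<0$. Moreover, $\nabla_x^2\phi=S(\nabla^2\psi)$.
\end{lemma}

\begin{proof}
The function $t(\tau,x)$ is continuous, the infimum defining $u^\star$ is attained there, and $\partial_\tau u^\star=-t$. The transform maps quadratics with $\psi_{tt}>0$ bijectively to quadratics with $\phi_{\tau\tau}<0$. Its inverse is $\psi=\sup_\tau[\phi+\tau t]$, and completing the square gives the formula for $\nabla^2_x\phi$.

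If $\psi$ is a test function, then $\psi_t(t_0,x_0)=\tau_0$. For $(\tau,x)$ near $(\tau_0,x_0)$, the minimizer of $\psi-\tau t$ is therefore near $t_0$. Evaluating $u-\tau t$ there gives $u^\star\le\phi$, with equality at $(\tau_0,x_0)$. Conversely, if $\phi$ is a test function, then near $(t_0,x_0)$
$$
u(t,x)=u^\star(\dot u,x)+t\dot u\le\phi(\dot u,x)+t\dot u\le\psi(t,x).
$$
Equality holds at $(t_0,x_0)$ because $\phi_\tau(\tau_0,x_0)=-t_0$.
\end{proof}

In the next two lemmas, $u\in F^\#(I\times D)$ is as in Lemma \ref{transferLemma}, and $g=u^\star$.

\begin{lemma}\label{convexLemma}
Let $q$ be a quadratic with $\nabla^2q\notin F$, and let $B\subset D$ be a closed ball. Set
\begin{equation}\label{mEq}
m(\tau,p):=\max_{x\in B}\,[g(\tau,x)-q(x)+p\cdot x].
\end{equation}
Then $m$ is convex on any convex open set $U$ over which all maximizers lie in $\Int B$. If $x$ is a maximizer for $(\tau,p)\in U$, then $(-t(\tau,x),x)$ is a subgradient of $m|_U$ at $(\tau,p)$.
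\end{lemma}

\begin{proof}
The function $m$ is locally Lipschitz, and it is convex in $p$. If it is not convex on $U$, it has a quadratic test function $Q$ at some $(\tau_1,p_1)\in U$ with $\nabla^2Q\notin\calP$. Adding a small multiple of $|p-p_1|^2$, we may assume $\nabla_p^2Q>0$. Let $x_1$ be a maximizer for $(\tau_1,p_1)$, so that $\nabla_pQ(\tau_1,p_1)=x_1$. Put
$$
\phi(\tau,x):=q(x)+\min_{p\in\R^n}\,[Q(\tau,p)-p\cdot x].
$$
For $(\tau,x)$ near $(\tau_1,x_1)$ the minimizing $p$ is near $p_1$. So, by \eqref{mEq}, $\phi$ is a test function for $g$ at $(\tau_1,x_1)$. The number $\phi_{\tau\tau}$ is the Schur complement of $\nabla^2_pQ$ in $\nabla^2Q$, which is negative. By Lemma \ref{transferLemma},
$$
\nabla^2q-(\nabla_p^2Q)^{-1}=\nabla^2_x\phi\in F .
$$
This gives $\nabla^2q\in F$, a contradiction.

For fixed $x$, the bracket in \eqref{mEq} is a differentiable minorant of $m$ with gradient $(-t(\tau,x),x)$. It touches $m$ where $x$ is a maximizer, which proves the last claim.
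\end{proof}

\begin{lemma}\label{countLemma}
Suppose in addition that $\dot u\in C^\alpha_{\rm loc}$, and that $u-\kappa t^2/2$ is convex in $t$ for some $\kappa>0$. Let $0\le j\le n$ and $M\ge0$. Assume that for every $\tau$, the Hessian of each test function for $g(\tau,\,\cdot\,)$ has at most $j$ eigenvalues below $-M$. If $\alpha>2j/(2j+1)$, then $g(\tau,\,\cdot\,)\in F(D)$ for every $\tau$.
\end{lemma}

Note that the assumption on eigenvalues is automatic when $j=n$.

\begin{proof}
We may assume $\alpha<1$. Suppose $g(\tau_0,\,\cdot\,)\notin F(D)$. Then there are $q$ and $B$ as in Lemma \ref{convexLemma} such that $g(\tau_0,\,\cdot\,)-q$ attains its maximum over $B$ only at the center. The lemma applies on a neighborhood $U$ of $(\tau_0,0)$. Fix a compact interval $U_0$ and a closed ball $U_1$, both with nonempty interior, such that $U_0\times U_1\subset U$. For $0<\eps<1$ and $\tau\in U_0$ let
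$$
Y_\tau:=\{x+\eps p:\ p\in U_1,\ x\text{ is a maximizer for }(\tau,p)\}.
$$
These are compact subsets of a fixed ball. Below, $C$ denotes constants independent of $\eps$ and $\tau$.

We first show, in the manner of Jensen's lemma \cite{J}, that
\begin{equation}\label{measureEq}
|Y_\tau|\ge\eps^j/C .
\end{equation}
By Alexandrov's theorem, $m(\tau,\,\cdot\,)$ has a second order expansion at almost every $p\in U_1$, with Hessian $H\ge0$. The maximizer for such a $p$ is $x=\nabla_pm$. Thus $m(\tau,\,\cdot\,)$ has a quadratic test function with Hessian $H+\eps\Id$. As in the previous proof, $g(\tau,\,\cdot\,)$ then has one with Hessian $\nabla^2q-(H+\eps\Id)^{-1}$. So $(H+\eps\Id)^{-1}$ has at most $j$ eigenvalues above $M+\|\nabla^2q\|$, and none above $1/\eps$. Hence $\det(H+\eps\Id)\ge\eps^j/C$. The gradient of the convex function $m(\tau,p)+\eps|p|^2/2$ maps these points $p$ into $Y_\tau$. The area formula for gradients of convex functions \cite[\S4]{M} gives $|Y_\tau|\ge\int_{U_1}\det(H+\eps\Id)$, proving \eqref{measureEq}.

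Next we show that
\begin{equation}\label{sepEq}
Y_{\tau_1}\cap Y_{\tau_2}\ne\emptyset\quad\Longrightarrow\quad|\tau_1-\tau_2|\le C\eps^{\alpha/(2-2\alpha)} .
\end{equation}
Let $x_1+\eps p_1=x_2+\eps p_2$, where $x_i$ is a maximizer for $(\tau_i,p_i)$. The numbers $t_i=t(\tau_i,x_i)$ lie in a fixed compact subset of $I$. Write $\Delta x=x_1-x_2$, and similarly for the other variables. Monotonicity of the subgradients of $m$ gives $\Delta x\cdot\Delta p-\Delta t\,\Delta\tau\ge0$, that is,
\begin{equation}\label{monoEq}
|\Delta x|^2\le-\eps\,\Delta\tau\,\Delta t .
\end{equation}
The number $d=\dot u(t_1,x_1)-\dot u(t_2,x_1)$ has the sign of $\Delta t$, and $|d|\ge\kappa|\Delta t|$. By \eqref{monoEq} we have $d\,\Delta\tau\le0$, so
$$
|\Delta\tau|+\kappa|\Delta t|\le|\Delta\tau-d|=|\dot u(t_2,x_1)-\dot u(t_2,x_2)|\le C|\Delta x|^\alpha .
$$
Substituting in \eqref{monoEq} gives $|\Delta x|^{2-2\alpha}\le C\eps$, and \eqref{sepEq} follows.

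By \eqref{sepEq} we can choose at least $\eps^{-\alpha/(2-2\alpha)}/C$ pairwise disjoint sets $Y_\tau$. By \eqref{measureEq}, $\eps^{\,j-\alpha/(2-2\alpha)}$ therefore stays bounded as $\eps\to0$. This means $\alpha\le2j/(2j+1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genThm}]
Let $I'\Subset I$ be an open interval. Let $f$ be a positive, smooth, strongly convex function on $I'$ that tends to $+\infty$ at both ends. The marginals of $u+\kappa f(t)$ over $I'$ decrease to $v$ as $\kappa\downarrow0$ and then $I'\uparrow I$. So we may assume that $u$ is as in Lemma \ref{transferLemma} and strongly convex in $t$.

Choose $M\ge0$ with $\lambda_k\ge-M$ on $F$, and let $F'=\{\lambda_k\ge-M\}\subset\Sym(\R^k)$. Let $V\subset\R^n$ be an affine $k$-plane. We claim that the restriction of $u$ to $I\times(D\cap V)$ is a subsolution of $(F')^\#$. Let $\psi$ be a quadratic test function for it, with $\psi_{tt}>0$ and, without loss of generality, strict contact. Extend $\psi$ to be constant in the directions normal to $V$. For large $L$, the function $u-\psi-L\operatorname{dist}(x,V)^2$ has a local maximum near the contact point. Hence $S(\nabla^2\psi)\oplus2L\,\Id\in F$, where $S(\nabla^2\psi)$ is computed on $V$. This forces $S(\nabla^2\psi)\in F'$, as claimed.

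Apply Lemma \ref{countLemma} on $V$, with $j=k$. It gives $g(\tau,\,\cdot\,)|_V\in F'(D\cap V)$ for all $\tau$ and $V$. Now take a test function for $g(\tau,\,\cdot\,)$ on $D$. Restrict it to the plane through the contact point spanned by eigenvectors for the $k$ lowest eigenvalues of its Hessian. We see that this Hessian has $\lambda_k\ge-M$. So Lemma \ref{countLemma} applies on $D$ with $j=k-1$, and $v=g(0,\,\cdot\,)\in F(D)$.
\end{proof}

\section{Sharpness}\label{secSharp}

\begin{theorem}\label{sharpThm}
Let $|c|<(n-1)\pi/2$, and let $k$ be as in Theorem \ref{mainThm}. For each of the following properties there are a bounded interval $I$, a ball $D$, and a function $u\in\calF_c(I\times D)$ with that property such that $v\notin F_{c-\pi/2}(D)$.
\begin{enumerate}
\item[(i)] $u$ is a Lipschitz solution of the DSL and is convex in $t$.
\item[(ii)] $u$ is smooth.
\item[(iii)] $u$ is convex and differentiable in $t$, and $u,\dot u\in C^\alpha$. Here $\alpha<2k/(2k+1)$ is arbitrary, and we assume $k\ge3$ and $c\ne(n+3-2k)\pi/2$.
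\end{enumerate}
\end{theorem}

\subsection{The range of phases}

\begin{prop}\label{convexProp}
A subequation $F$ is convex if and only if, for all $I$ and $D$, the marginal of every $u\in F^\#(I\times D)$ lies in $F(D)$.
\end{prop}

\begin{proof}
For convex $F$, the statement about marginals is contained in the Main Theorem of \cite{RW1}. If $F$ is not convex, choose $A_\pm\in\partial F$ such that the open segment between them misses $F$. Put $q_\pm(x)=\frac12\langle A_\pm x,x\rangle$ and
\begin{equation}\label{kinkEq}
u(t,x)=\max\{t+q_+(x),\,-t+q_-(x)\}.
\end{equation}
Both entries are subsolutions of $F^\#$, hence so is $u$. For $I=(-1,1)$ and small $x$ its marginal is $(q_++q_-)/2$, whose Hessian is not in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpThm} (i) and (ii)]
The subequation $F=F_{c-\pi/2}$ is not convex.

(i) Take $u$ as in \eqref{kinkEq}. By Lemma \ref{angleLemma} it is a subsolution of $\calF_c$. To see that it is a solution, let $\psi$ touch $u$ from below. We must show that $\nabla^2\psi\notin\Int\calF_c$ at the contact point. Suppose this point lies on $\Sigma=\{2t=q_--q_+\}$. For some $s\in[0,1]$, $\psi$ has the same gradient there as $u_s=s(t+q_+)+(1-s)(-t+q_-)$. Also $\psi\le u_s$ on $\Sigma$. If $\xi$ is the slope of the tangent plane of $\Sigma$, it follows that
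$$
(\nabla^2\psi)_\xi\le sA_++(1-s)A_-\notin\Int F .
$$
Off $\Sigma$ the same holds with $s\in\{0,1\}$ and any $\xi$. The last assertion of Lemma \ref{angleLemma} now gives $\nabla^2\psi\notin\Int\calF_c$.

(ii) Perturb $A_\pm$ into $\Int F$, keeping their average outside $F$. Choose $M$ with $M\,\Id\ge A_\pm$ and $n\tan^{-1}M>c+\pi/2$. Let $A(t)$ be smooth, equal to $M\,\Id$ for $|t|\le2/3$, and such that $A(t)\ge A_\pm=A(\pm1)$ for $\pm t\ge0$. Put
$$
u(t,x)=(t^2-1)^2+\tfrac12\langle A(t)x,x\rangle .
$$
Then $\nabla^2u(t,0)=\diag(12t^2-4,A(t))$. For $|t|\ge2/3$ this lies in $\Int\calF_c$ by \eqref{angleEq}. For $|t|\le2/3$ it dominates $\diag(-4,M\,\Id)$, which lies in $\Int\calF_c$ for the same reason. So $u\in\calF_c((-2,2)\times D)$ for a small ball $D$ about $0$. But $v(0)=0$ and $v\le\min(q_+,q_-)$, so $(q_++q_-)/2$ is a test function for $v$.
\end{proof}

\subsection{The H\"older exponent}

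Part (iii) reduces to the following statement, which also shows that the threshold in Theorem \ref{genThm} is optimal for $\widetilde\calP$.

\begin{prop}\label{holderProp}
Let $n\ge3$ and $\alpha<2n/(2n+1)$. There are a bounded interval $I$, a ball $D\subset\R^n$, and a function $u\in\widetilde\calP^\#(I\times D)$, convex and differentiable in $t$ with $u,\dot u\in C^\alpha$, whose marginal has a test function with negative definite Hessian.
\end{prop}

\begin{proof}[Proof of Theorem \ref{sharpThm} (iii)]
Put $a=c-\pi/2$, so that $(n-2k)\pi/2<a<(n-2k+2)\pi/2$. Let $u_0(t,x_1,\dots,x_k)$ be given by Proposition \ref{holderProp} in dimension $k$, and regard it as a function of $(t,x)\in\R^{1+n}$. Any quadratic test function $\psi$ for it with $\psi_{tt}>0$ satisfies $\lambda_k(S(\nabla^2\psi))\ge0$. Otherwise $S(\nabla^2\psi)$ would be negative definite on a $k$-plane, which we may perturb to be a graph over $\R^k$. Restricting $\psi$ to that plane would contradict the choice of $u_0$.

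Fix $M$ with $(n-k+1)\tan^{-1}M-(k-1)\pi/2\ge a$. Then for every $L>0$ the function $u=Lu_0+M|x|^2/2$ is a subsolution of $F_a^\#\subset\calF_c$. Its marginal has a test function whose Hessian has $k$ eigenvalues tending to $-\infty$ as $L\to\infty$. Since $a>(n-2k)\pi/2$, this Hessian is not in $F_a$ for large $L$.
\end{proof}

The rest of the section proves Proposition \ref{holderProp}. The construction is self-similar, in the spirit of Whitney's example on critical values \cite{W}. We build functions $h,y$ such that $h-\tau y$ is touched from above by strongly concave functions only on a Cantor set, and at each point of that set for at most one $\tau$. This leaves room to make $h-\tau y$ strictly concave in $\tau$. The result will be $u^\star$.

Let $B_r$ be the closed ball of radius $r$ about $0$. A \emph{network} $(X,y,h)$ is a compact set $X\subset\R^n$ with two real functions on it. It is \emph{taut} at $x\in X$ if there is a nonempty finite family of nonzero vectors $w_i$ with $\sum w_i=0$ such that, for all small $r>0$,
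$$
x+rw_i\in X,\qquad\sum_i\big(y(x+rw_i)-y(x)\big)=0,\qquad\sum_i\big(h(x+rw_i)-h(x)\big)\ge0 .
$$
At such a point, no function with negative definite Hessian touches $h-\tau y$ from above on $X$, for any $\tau$. A network is taut inside any segment on which $y$ is affine and $h$ is convex.

Let $\nu_\pm$ be unit vectors such that any $n$ of $e_1,\dots,e_n,\nu_+,\nu_-$ are linearly independent. The associated \emph{star} is the network formed by the $2n+2$ \emph{arms} $[0,\pm e_i]$ and $[0,\nu_\pm]$, with
$$
y(\pm re_i)=0,\qquad y(r\nu_\pm)=\pm r,\qquad h(x)=|x|^2-3|x| .
$$
For a large odd integer $N$ and a constant $C_0>1$, set
\begin{equation}\label{scalesEq}
\eps=\frac1{200n},\qquad J=\frac{N^n-1}2,\qquad\sigma=\frac{\eps}{9J},\qquad\rho=\frac\sigma{\sqrt N},\qquad\eta=C_0\sigma .
\end{equation}
A \emph{copy} of a network $(X',y',h')$ centered at $p$ is its image under a map
\begin{equation}\label{copyEq}
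x=p+\rho\,Ox',\qquad y=b+\sigma y',\qquad h=L(x,y)+\eta\sigma h',
\end{equation}
where $O$ is a rotation, $b\in\R$, and $L$ is affine. Such maps preserve tautness.

A star is not taut at its center. The next lemma trades this center for the centers of many small stars.

\begin{lemma}\label{blockLemma}
Let $n\ge3$. There are $C_0,\Lambda>1$, depending only on $n$, with the following property. For every large odd $N$ there is a finite nonempty family $\calT$ of stars, each of which has a \emph{refinement} $(X,y,h)$ such that:
\begin{enumerate}
\item[(a)] It agrees with the star outside a compact subset of $\Int B_{1/4}$. The functions $y,h$ are Lipschitz, $0\in X$, and $h(0)>0$.
\item[(b)] There are finitely many disjoint closed balls of radius $\rho/2$ in $B_\eps\setminus\{0\}$, called \emph{cells}. In each cell the refinement agrees with a concentric copy of a star in $\calT$, with $|b|\le2\eps/5$ and $|\nabla L|\le\Lambda$.
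\item[(c)] It is taut at every point of $X\cap B_{1/2}$ other than the centers of the cells.
\item[(d)] We have $|y|\le1$. For each sign, $B_\eps$ lies in the convex hull of the points of $X\cap B_{1/4}\setminus B_\eps$ where $y=\pm\eps/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assemble $X$ from finitely many pieces. Until the last step, $h$ may take different values on two pieces at a common point.

\smallskip
\emph{Step 1: the webs.} Let $s=3N\rho$ and $Z=s\Z^n\cap B_{\eps/3}$. List $\{1,\dots,N\}^n$ as $q_{-J},\dots,q_J$, with consecutive points at distance one. Put
$$
p_j=-2\rho e_1-\rho e_2+3\rho(q_j-q_0)+\zeta_j,\qquad\zeta_0=0,\quad|\zeta_j|\le\rho^3 .
$$
The points of $p_j+Z$ are the \emph{nodes of level $j$}. The web $W_j$ consists of the following pieces, for every node $p$ of level $j$ and all orthogonal $e,f\in\{\pm e_1,\dots,\pm e_n\}$:
\begin{itemize}
\item the short segment $[p,p+\rho e]$;
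\item the long segment $[p+\rho e,\,p'-\rho f]$, if $p'=p+s(e+f)$ is a node of level $j$;
\item the ray from $p+\rho e$ in the direction $e+f$, if $p'$ is not such a node.
\end{itemize}
Each long segment arises from both of its ends and is counted once. Since $B_{\eps/3}$ is convex, collinear pieces do not overlap. We also add the \emph{links} $[p_j+z,p_{j+1}+z]$, for $z\in Z$ and $-J\le j<J$.

Because $n\ge3$, a generic translate of a line misses a given line. Likewise, a segment leaving a given point in a generic direction meets a given line at most in that point. So for generic $\zeta_j$ the webs are pairwise disjoint, and the links meet the webs and one another only at their endpoints. Also, for $|j|<J$, the unit vectors $\nu_\pm$ pointing from $p_j$ to $p_{j\pm1}$ define a star. Let $\calT$ be the family of these stars. Each $\nu_\pm$ is within $O(\rho^2)$ of one of the vectors $\pm e_i$.

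The cells are the balls of radius $\rho/2$ about the nodes with $|j|<J$. They lie in $B_{\eps/2}$. The nodes are within $\rho^3$ of distinct points of $p_0+3\rho\Z^n$. On a long segment or ray, $(e-f)\cdot(x-p_j)\equiv\rho$ modulo $3\rho$, so its distance from every node is at least $\rho/\sqrt2-2\rho^3$. Hence a cell meets only the short segments and links issuing from its center. By the choice of $p_0$, every cell is at distance at least $\rho/3$ from the coordinate axes. The origin lies inside the long segment of $W_0$ that starts at $p_0+\rho e_1$ in the direction $e_1+e_2$.

\smallskip
\emph{Step 2: the functions on the webs.} Put $b_0=0$ and $b_{j+1}-b_j=\sigma|p_{j+1}-p_j|/\rho$, so that $b_{\pm J}\to\pm\eps/3$ as $N\to\infty$. Let $y=b_j$ on $W_j$, and let $y$ be affine on the links.

Fix a smooth function $\Phi$ on $\R^{n+1}$ with $\Phi(0)=1$ and $\Phi=-2$ outside the ball of radius $\eps/4$. Let $\Lambda=\sup|\nabla\Phi|$. For a node $p$ of level $j$, let $L_p$ be the first order Taylor polynomial of $\Phi$ at $(p,b_j)$. The \emph{arms at $p$} are the short segments at $p$ and the initial parts, of length $\rho$, of the links at $p$. On them put
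$$
h=L_p(x,y)+\eta\sigma(r^2-3r),\quad r=|x-p|/\rho,\qquad\text{if }|j|<J,
$$
and $h=-2-2\eta\sigma$ if $|j|=J$. In both cases $h=L_p-2\eta\sigma$ at the tips of the arms. Extend $h$ affinely over the long segments and the middle parts of the links. On the rays put $h=-2-2\eta\sigma$. This matches the value at the tip, since $L_p\equiv-2$ at any node that carries a ray. Now (b) holds. At the origin $y=0$, and $h\to1$ as $N\to\infty$.

We check tautness at the tip of an arm at $p$, for $|j|<J$. Going back along the arm, $h-L_p(x,y)$ has derivative $\eta\sigma/\rho=C_0\sigma\sqrt N$. Going outward, Taylor's formula shows that its derivative is $O(s)$ along a long segment, zero along a ray, and $O(\sigma^2/\rho)$ along a link. These are all $O(\sigma\sqrt N)$, with constants depending only on $\Phi$. So for a large $C_0$ the tips are taut. The vectors $w_i$ are $-2e,\,e+f,\,e-f$ for a short segment, and the two directions of the link otherwise. At the nodes and tips of level $\pm J$, the function $h$ is constant on the adjacent pieces, so these points are taut too.

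\smallskip
\emph{Step 3: supporting the rays.} Fix a star in $\calT$, with vectors $\nu_\pm$, and call its arms the \emph{big arms}. Choose $R_+\in(10n\eps,11n\eps)$ and $R_-\in(30n\eps,31n\eps)$. The upper and lower \emph{struts} are the segments $[\eps\nu_\pm,R_\pm e]$, for $e\in\{\pm e_1,\dots,\pm e_n\}$. On them put $h=-2$, and let $y$ go affinely from $\pm\eps$ to $0$. The big arms are within $O(\rho^2)$ of the axes. Each strut is either within $O(\rho^2)$ of an axis or outside $B_{2\eps/3}$. So none of these meets a cell.

Let $|b|\le\eps/2$, and use the upper sign if $b\ge0$ and the lower sign if $b<0$. The points of the corresponding struts where $y=b$ are the vertices of the polytope
$$
\Pi_b=\big\{x:\ \big\|x-|b|\nu_\pm\big\|_{\ell^1}\le(1-|b|/\eps)R_\pm\big\}.
$$
By the choice of $R_\pm$, these polytopes are strictly nested, contain $B_\eps$ in their interiors, and lie in $\Int B_{1/4}$. This gives (d).

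For generic $R_-$, and then generic $R_+$, two further properties hold.

First, struts meet big arms and other struts only at their own endpoints. For big arms and for struts of the same sign, this holds because any three of $e_1,\dots,e_n,\nu_\pm$ are linearly independent. For the same reason, a lower strut meets the plane spanned by $\nu_+$ and $e_i$ in at most one point, and this point is not $\eps\nu_+$. The upper struts avoid it for generic $R_+$.

Second, a big arm or strut meets $\partial\Pi_{b_j}$ either at a vertex, where $y=b_j$, or in the relative interior of a facet. It meets the boundary at most once, because it starts inside. Struts of the same sign as $\Pi_{b_j}$ pass through its vertices, and so do the coordinate arms when $j=0$. In all other cases the segment meets the coordinate hyperplanes through the center of $\Pi_{b_j}$ in finitely many points. These hyperplanes contain all faces of dimension at most $n-2$, and $\partial\Pi_{b_j}$ avoids the finitely many points for a generic radius.

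Now rotate the whole configuration of Steps 1 and 2 about the origin, by a generic rotation within $\rho^2$ of the identity. The cells still miss the big arms and struts. Away from the origin, the rotated pieces miss the big arms, the struts, and the faces of the $\Pi_{b_j}$ of dimension at most $n-2$. Indeed, consider pairs $(x,x')$ with $|x|=|x'|\ne0$, where $x$ is on a piece and $x'$ is on one of these sets. They form a semialgebraic set of dimension at most $n-2$, while $Ox=x'$ imposes $n-1$ conditions on the rotation $O$.

Cut each ray of $W_j$ where it reaches $\partial\Pi_{b_j}$. There are finitely many points at which $\partial\Pi_{b_j}$ meets a piece with $y\ne b_j$, and all of them lie inside facets. Remove from $\partial\Pi_{b_j}$ small open balls about these points, whose closures are disjoint and miss the other facets and the other intersection points. Call what remains a \emph{frame}, and put $y=b_j$ and $h=-2$ on it. Facets have dimension at least two, so each point of a frame other than a vertex lies inside a segment of the frame. Thus frames are taut except at their vertices.

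\smallskip
\emph{Step 4: gluing.} Let $X$ be the union of the big arms, webs, links, struts and frames. Two pieces meet in a finite set, and $y$ is well defined on $X$. Let $h$ be the maximum of the values given by the pieces. Raising $h$ at neighboring points preserves tautness. So to prove (c) we need only consider four kinds of points, at each of which there is a taut piece at least as high:
\begin{itemize}
\item the end of a cut ray lies on a frame, away from the vertices;
\item a vertex of a frame lies inside a strut or a big arm;
\item an end of a strut lies inside a big arm, where $h\ge-2$;
\item the common end $0$ of the big arms lies inside a long segment, where $h(0)>0$.
\end{itemize}

It remains to make $h$ continuous. The pieces disagree only at finitely many points $z$, all in $\Int B_{1/4}$ and outside the cells. Replace $h$ by the maximum of $h$ and the functions $h(z)-K'|x-z|$. For large $K'$, this changes $h$ only in small balls about the points $z$. In each of them $X$ is a cone with vertex $z$, and $y$ is affine on its generators. Where the value of $h$ has changed, the network is taut along a generator. Elsewhere tautness persists. Now $y$ and $h$ are Lipschitz on each piece. The pieces meet at positive angles, so $y$ and $h$ are Lipschitz on $X$.
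\end{proof}

\begin{proof}[Proof of Proposition \ref{holderProp}]
Define $\beta,\gamma\in(0,1)$ by $\sigma=\rho^\beta$ and $\eta=\sigma^\gamma$. By \eqref{scalesEq},
$$
\beta\gamma=\frac{\log\eta}{\log\rho}\longrightarrow\frac{2n}{2n+1}\qquad\text{as }N\to\infty .
$$
Fix $N$ so large that $\beta\gamma>\alpha$, $\eta<1/4$, $\eta\sigma/\rho<1/2$ and $\sigma<\eps/20$. From now on constants may depend on $N$.

\smallskip
\emph{Step 1: iteration.} Start with a star in $\calT$, and call $B=B_{1/2}$ the cell of generation $0$. Inductively, in each cell of generation $m$, replace the rescaled star by the corresponding rescaling of its refinement. The cells of these refinements form generation $m+1$. Composing the maps \eqref{copyEq}, we obtain on each cell $Q$ of generation $m$ normalized variables
\begin{equation}\label{normEq}
x=p_Q+\rho^mO_Qx',\qquad y=b_Q+\sigma^my',\qquad h=\ell_Q(x)+T_Q\,y+(\eta\sigma)^mh',
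\end{equation}
with $\ell_Q$ affine. If $Q'\subset Q$ is a cell of the next generation, then
\begin{equation}\label{TEq}
|T_{Q'}-T_Q|\le\Lambda\eta^m,\qquad|\nabla\ell_{Q'}-\nabla\ell_Q|\le\Lambda(\eta\sigma/\rho)^m .
\end{equation}
In particular $T_Q$ and $\nabla\ell_Q$ are bounded.

Let $E$ be the compact set of points that lie in cells of every generation. For $x\in E$, let $T(x)$ be the limit of $T_Q$ over the cells containing $x$. Near each point of $B\setminus E$ the construction stabilizes. Let $X\subset B$ be the union of $E$ and the resulting set. It is compact, and the limit network is taut at each point of $X\setminus E$ inside $B$. The normalized functions $y',h'$ are bounded uniformly in $Q$. By (b) and (d),
\begin{equation}\label{yEq}
|y'|\le2\eps/5+\sigma\le9\eps/20\quad\text{in the subcells of }Q .
\end{equation}

Take two points of $X\setminus E$, and let $Q$ be the smallest cell containing both. If neither lies in the concentric half of a subcell of $Q$, the Lipschitz bound in (a) applies to them. Otherwise $|\Delta x'|\ge\rho/4$. In both cases $|\Delta y'|+|\Delta h'|\le C|\Delta x'|^\beta$. By \eqref{normEq}, $y$ and $h$ therefore extend to $C^\beta$ functions on $X$. Let $d(x)=\operatorname{dist}(x,X)$. By Whitney's construction \cite[Chapter VI, \S2]{St}, they extend further to $C^\beta$ functions on $\R^n$ that are smooth off $X$ and satisfy
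\begin{equation}\label{whitneyEq}
|\nabla^2y|+|\nabla^2h|\le Cd^{\beta-2}\quad\text{on }B\setminus X .
\end{equation}

\smallskip
\emph{Step 2: a strictly convex function of $\tau$.} Choose $\omega\in C_c^\infty(-4\Lambda,4\Lambda)$ with $\omega''\le1$ everywhere and $\omega''=1$ on $[-2\Lambda,2\Lambda]$. For this it suffices to take $\omega''$ even with integral zero. Choose $\chi\in C_c^\infty(\Int B)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. For $x$ in a cell $Q$ of generation $m$ put
$$
\omega_m(\tau,x)=(\eta\sigma)^m\,\omega\big((\tau-T_Q)/\eta^m\big)\,\chi(x'),
$$
and put $\omega_m=0$ elsewhere. With $\kappa=\sigma/\eta<1$, we have $\partial_\tau^2\omega_m\le\kappa^m$. By \eqref{TEq}, equality holds at $(T(x),x)$ for $x\in E$. Define
$$
\Psi=\frac{\tau^2}2-(1-\kappa)\sum_{i\ge0}\omega_i,\qquad
\Psi_m=\frac{\tau^2}2-(1-\kappa)\sum_{i<m}\omega_i-\omega_m .
$$
The smooth functions $\Psi_m$ converge uniformly to $\Psi$, and
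\begin{equation}\label{flatEq}
\partial_\tau^2\Psi_m(T(x),x)=0,\qquad x\in E .
\end{equation}
The \emph{shells} $\{1/4<|x'|<1/2\}$ of all the cells are pairwise disjoint and miss $E$. We have $\nabla^2_x\Psi_m=0$ outside the shells. In a shell of generation $i$ we have $d\le\rho^i$, and so
\begin{equation}\label{shellEq}
|\nabla_x^2\Psi_m|\le C_1(\eta\sigma/\rho^2)^i\le C_1d^{\beta-2},
\end{equation}
with $C_1$ independent of $m$ and $i$.

The function $\partial_\tau\omega_i$ is $O(\sigma^i)$, and its Lipschitz constant in $x$ is $O(\sigma^i/\rho^i)$. Hence $\Psi_\tau$ is $C^\beta$ in $x$, uniformly in $\tau$. By \eqref{TEq}, the intervals $\{|\tau-T_Q|\le4\Lambda\eta^m\}$ are nested along nested cells. So for fixed $x$, all the $\omega_i$ with $i\ge m$ vanish outside an interval of length $8\Lambda\eta^m$, and there $\Psi_{\tau\tau}\ge\kappa^m$. Also $\Psi_{\tau\tau}\ge0$ everywhere. Thus $\Psi_\tau$ increases by at least $8\Lambda\sigma^m$ over any interval of length $16\Lambda\eta^m$. It follows that, for $\tau_1,\tau_2$ in a bounded set,
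\begin{equation}\label{strictEq}
|\tau_1-\tau_2|\le C\,|\Psi_\tau(\tau_1,x)-\Psi_\tau(\tau_2,x)|^\gamma .
\end{equation}

\smallskip
\emph{Step 3: the function $u$.} Fix $\delta>0$ with $\delta C_1<2$ and $\delta\Psi(0,0)<h(0)$. For a large constant $K$ put
$$
g(\tau,x)=h(x)-\tau y(x)-\delta\Psi(\tau,x)-Kd(x)^\beta,\qquad u(t,x)=\sup_{\tau\in\R}\,[g(\tau,x)+\tau t].
$$
The map $\tau\mapsto y+\delta\Psi_\tau$ is an increasing bijection of $\R$. So $u$ is convex and differentiable in $t$, its transform $u^\star$ over $\R$ is $g$, and $\tau=\dot u(t,x)$ is the solution of
$$
t=y(x)+\delta\Psi_\tau(\tau,x).
$$
In particular $\dot u$ does not depend on $K$. Let $D=\Int B$. Let $I$ be a bounded open interval containing $y(x)+\delta\Psi_\tau(0,x)$ for all $x\in B$, and let $\bar\tau$ be a strict bound for $|\dot u|$ on $I\times B$. On $I\times D$ we have $u\in C^\beta$, and $\dot u\in C^{\beta\gamma}$ by \eqref{strictEq}.

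The marginal of $u$ over $I$ is $v=g(0,\,\cdot\,)$, and $v(0)>0$. On $\partial B$ we have $\Psi(0,\,\cdot\,)=0$, and $h<0$ on $X\cap\partial B$. So $v<0$ on $\partial B$ if $K$ is large. Then $v+r|x|^2$ has an interior maximum for small $r>0$, which gives a test function for $v$ with negative definite Hessian.

\smallskip
\emph{Step 4: $u$ is a subsolution.} By Lemma \ref{transferLemma}, it suffices to show that on $(-\bar\tau,\bar\tau)\times D$ the function $g$ is a subsolution of the subequation
$$
\{a_{00}\ge0\}\cup\{A^+\in\widetilde\calP\}.
$$
By uniform convergence, we may instead prove this for the functions $g_m$ defined with $\Psi_m$ in place of $\Psi$. Suppose $\phi$ is a test function for $g_m$ at $(\tau,x)$ with $\phi_{\tau\tau}<0$ and $\nabla_x^2\phi<0$. We reach a contradiction in each of four cases.

\emph{Case 1: $x\notin X$.} Let $z\in X$ be a nearest point to $x$. Then $-d^\beta\ge-|\cdot-z|^\beta$, with equality at $x$. By \eqref{whitneyEq} and \eqref{shellEq}, the second derivative of $\phi$ in the direction of $x-z$ is at least $(K\beta(1-\beta)-C)d^{\beta-2}$. Here $C$ does not depend on $K$ or $m$, so this is positive for large $K$.

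\emph{Case 2: $x\in X\setminus E$.} The function $\phi+\delta\Psi_m$ touches $h-\tau y$ from above on $X$. Outside the shells its $x$-Hessian is negative definite, contrary to tautness. In a shell of generation $i$, the point $x$ lies inside an arm along which $h-\tau y$ has second derivative $2(\eta\sigma/\rho^2)^i$. This contradicts \eqref{shellEq}, since $\delta C_1<2$.

\emph{Case 3: $x\in E$ and $\tau\ne T(x)$.} Again $\phi+\delta\Psi_m$ has negative definite $x$-Hessian. So on $X$ near $x$, the function $h-\tau y$ lies below an affine function, with equality at $x$. In the cell $Q\ni x$ of a large generation $i$, \eqref{normEq} gives
$$
h-\tau y=(\text{affine function})+\sigma^i\big[(T_Q-\tau)y'+\eta^ih'\big].
$$
By (d), for each sign $x$ is a convex combination of points of $X\cap Q$ where $y'=\pm\eps/2$. Therefore
$$
(T_Q-\tau)\big(\pm\eps/2-y'(x)\big)\le C\eta^i
$$
for both signs. By \eqref{yEq}, this gives $|T_Q-\tau|\le C\eta^i$. Letting $i\to\infty$ yields $\tau=T(x)$, which we excluded.

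\emph{Case 4: $x\in E$ and $\tau=T(x)$.} By \eqref{flatEq}, $\phi_{\tau\tau}\ge\partial^2_\tau g_m=0$.
\end{proof}

\section{A Legendre transform formula for the DSL}\label{secFormula}

Darvas--Rubinstein used their minimum principle to recover solutions of the DSL from obstacle problems for the special Lagrangian equation \cite[Theorem 4.4]{DR}. The second branch is treated in \cite[Corollary 2.4]{PR}. With Theorem \ref{mainThm}, their argument extends to the inner branches.

Let $I=(0,1)$, let $D$ be bounded, and let $f$ be continuous on $\partial(I\times D)$. Define
$$
P_\tau:=\sup\big\{w\in F_{c-\pi/2}(D)\cap\operatorname{USC}(\overline D):\ w(x)\le f(t,x)-\tau t\ \text{ on }\partial(I\times D)\big\}.
$$
This is the envelope with obstacle $\min\{f(0,\,\cdot\,),f(1,\,\cdot\,)-\tau\}$ on $D$ and boundary bound $\inf_t[f(t,\,\cdot\,)-\tau t]$ on $\partial D$.

\begin{theorem}\label{formulaThm}
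Let $u\in C^0(\overline{I\times D})$ solve the DSL of phase $c$ with boundary values $f$, and suppose that $c$ and $u$ satisfy the hypotheses of Theorem \ref{mainThm}. Then
$$
u^\star(\tau,\,\cdot\,)=P_\tau\qquad\text{and}\qquad u(t,x)=\sup_{\tau\in\R}\,[P_\tau(x)+\tau t].
$$
\end{theorem}

\begin{proof}
By Theorem \ref{mainThm} applied to $u-\tau t$, the continuous function $u^\star(\tau,\,\cdot\,)$ competes in the definition of $P_\tau$. So $u^\star(\tau,\,\cdot\,)\le P_\tau$.

Conversely, let $w$ be a competitor. A test function for $w(x)+\tau t$ has $a_{00}\ge0$. Restricting it to the hyperplane of slope $\xi$ through the contact point gives $A_\xi\in F_{c-\pi/2}$. Hence $w+\tau t\in\calF_c(I\times D)$, by Lemma \ref{angleLemma}. The sum of subsolutions of two dual subequations is subaffine, and so obeys the maximum principle \cite[Theorem 6.5 and Proposition 2.3]{HL}. Thus $w+\tau t-u\le0$, which gives $w\le u^\star(\tau,\,\cdot\,)$. The second identity follows by Legendre duality, since $u$ is convex in $t$.
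\end{proof}

\begin{remark}
For every inner phase, the solution \eqref{kinkEq} shows that the first identity fails without a regularity hypothesis. For that solution $u^\star(0,\,\cdot\,)$ is continuous and is not a subsolution, whereas the upper semicontinuous regularization of $P_0$ always is one.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{DR} T. Darvas, Y.A. Rubinstein, \emph{A minimum principle for Lagrangian graphs}, arXiv:1606.08818.

\bibitem{HL} F.R. Harvey, H.B. Lawson, Jr., \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. 62 (2009), 396--443.

\bibitem{J} R. Jensen, \emph{The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations}, Arch. Rational Mech. Anal. 101 (1988), 1--27.

\bibitem{K} C.O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

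\bibitem{M} R.J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{PR} V. Pidaparthy, Y.A. Rubinstein, \emph{Convexity and the degenerate special Lagrangian equation}, arXiv:2507.17018.

\bibitem{RW1} J. Ross, D. Witt Nystr\"om, \emph{The minimum principle for convex subequations}, arXiv:1806.06033.

\bibitem{RW2} J. Ross, D. Witt Nystr\"om, \emph{Differentiability of the argmin function and a minimum principle for semiconcave subsolutions}, arXiv:1808.04402.

\bibitem{RS} Y.A. Rubinstein, J.P. Solomon, \emph{The degenerate special Lagrangian equation}, Adv. Math. 310 (2017), 889--939.

\bibitem{St} E.M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{W} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.

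\end{thebibliography}
\end{document}
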